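# Optimal Control Design under Limited Model Information with Markov Jump Parameters and Decentralized Measurements

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study linear quadratic control of interconnected discrete-time systems in which each controller observes only the random parameters of its own subsystem. Farokhi and Johansson solved this problem for independent parameters and full state measurements. They left Markov jump parameters and decentralized controllers open, and we treat both at once. For finite-state Markov parameters and any pattern of missing or delayed state measurements, the optimal cost is given by finitely many Riccati equations. We assume that different strongly connected parts of the network have independent parameters, and that inputs propagate through the plant, which holds generically. Without either hypothesis, the optimal cost can be transcendental for rational data. For independent parameters and nested measurements, we obtain an optimal controller in closed form. In both settings, the algebraic Riccati equations are solvable if and only if some controller with limited model information is mean square stabilizing. Finally, we determine the exact worst-case performance degradation ratio under full state measurements.

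## 1 Introduction

### 1.1 Motivation

In a power network, a local load changes the model of the generator that serves it. The local controller can identify this change, while remote controllers know only its statistics. Loads persist over time, and remote states arrive late or not at all. Both effects make the design problem harder. With persistent parameters, past states carry information about future dynamics. With incomplete measurements, the controllers disagree about the state. An input then serves both to regulate and to inform, and the problem is in general nonconvex [2].

### 1.2 Related Studies

Farokhi and Johansson [1] found the optimal controller when every controller measures the full state, the input matrix is deterministic, and the block rows of the state matrix are independent over time and across subsystems. Their infinite-horizon analysis follows De Koning [3]. For fully-actuated systems with identity weights, they bounded the loss relative to full model information by the factor $1+1/\epsilon^2$, where $\epsilon$ is the least singular value of the input matrix. The worst-case viewpoint goes back to Langbort and Delvenne [4].

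The closest later work is by Mishra, Langbort and Dullerud. They studied random input matrices in [5]. In [6], they treated partially nested structures, and Markov parameters that are shared with a delay of one step, allowing noisy measurements. Asghari, Ouyang and Nayyar [7] solved a two-controller problem with independent modes and an unreliable link. For deterministic matrices and additive noise, Lamperski and Lessard [8] solved the state-feedback problem with sparsity and delays under partial nestedness [9]. Our Theorem 4 builds on their information graph.

We use two further classical ideas. The first is that small changes of a real-valued input can carry information at negligible cost [10, 11], also through the plant [12]. The second is Hoeffding's orthogonal decomposition [13], which we apply conditionally on a window of recent modes.

### 1.3 Main Contribution

The main result is the solution of the Markov jump problem for any measurement pattern (Theorems 3 and 6). No parameters are shared, and the pattern need not be nested. The first step, Theorem 2, shows that the optimal cost equals that of a convex problem, whatever the dependence among finite-valued parameters. The second step solves this convex problem by a Riccati recursion whose size does not grow with the horizon.

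For independent parameters with general distributions, Theorem 4 extends [1, Theorem 1] to all nested patterns, random input matrices and additive noise. Theorem 6 replaces the sufficient stabilizability conditions of [1] by a necessary and sufficient one. Theorem 7 replaces the bound of [1, Theorem 6] by the exact worst case for given input matrix and weights.

For Markov parameters or non-nested patterns, our result has limits. It concerns a plant without additive noise, as in [1], and the near-optimal controllers rely on exact measurements. An optimal controller need not exist (Example 2).

### 1.4 Paper Outline

Section 2 describes the plant and the information of the controllers. Section 3 contains the convex reduction and the finite- and infinite-horizon solutions. Section 4 concerns performance degradation, and Section 5 concludes.

### 1.5 Notation

Subscripts $i,j,l,s$ select blocks belonging to subsystems. We write $X[\xi]$ for the value of a quadratic form, $\preceq$ for the semidefinite order, and $\|y\|_2=(\mathbb E|y|^2)^{1/2}$. Equalities between random variables hold almost surely.

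## 2 Control Systems with Local Parameters and Delayed Measurements

The plant has $N$ subsystems,

$$
x_i(k+1)=\sum_{j=1}^N A_{ij}(k)x_j(k)+B_{ii}(k)u_i(k). \tag{1}
$$

The matrices $A_{ij}(k)$ and $B_{ii}(k)$ are known functions of $k$ and of a random parameter $\theta_i(k)$. The law of the parameters is known. We stack (1) as $x(k+1)=Ax(k)+Bu(k)$, with $x(k)\in\mathbb R^n$, and put $\theta_i(-1)=x_i(0)$. Throughout, $x(0)$, $A(k)$ and $u(k)$ are square integrable and $B(k)$ is bounded. The cost is

$$
J_T=\mathbb E\Big\{x(T)^\top Q(T)x(T)+\sum_{k=0}^{T-1}\big(x(k)^\top Qx(k)+u(k)^\top Ru(k)\big)\Big\},
$$

where $Q\succeq0$, and $R\succ0$ is block diagonal. On a finite horizon the weights may depend on $k$. The cost $J_\infty$ is the infinite sum without terminal term.

Controller $i$ receives $x_j$ with delay $D_{ij}\in\{0,1,\dots,\infty\}$, where $D_{ii}=0$. We form a directed graph with two kinds of edges $j\to i$:

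- a *plant edge* of length $1$, if $A_{ij}$ is not identically zero;
- a *measurement edge* of length $1+D_{ij}$, if $D_{ij}<\infty$.

Let $\alpha_{ij}$ be the distance from $j$ to $i$, and put

$$
\tau_{ij}=\min_l\,(D_{il}+\alpha_{lj}),\qquad d=1+\max\{\alpha_{ij}:\alpha_{ij}<\infty\}.
$$

A change of $x_j$ needs at least $\alpha_{ij}$ steps to affect $x_i$, and at least $\tau_{ij}$ steps to be noticed by controller $i$. The definitions give

$$
\alpha_{ij}\le\alpha_{il}+\alpha_{lj},\qquad \tau_{ij}\le\tau_{il}+\alpha_{lj},\qquad \tau_{ij}\le\alpha_{ij}\le\tau_{ij}+1,\qquad \tau_{ij}\le D_{ij}. \tag{2}
$$

The pattern is *nested* if $\tau=D$. This covers $D\equiv0$, as in [1], and the delay patterns of [8]. The strongly connected components of the graph are called *clusters*. Subsystem $i$ *sees* a cluster $c$ if $\alpha_{ij}<\infty$ for $j\in c$.

**Definition 1.** A controller has *limited model information* if $u_i(k)$ is a measurable function of $\theta_i(0),\dots,\theta_i(k)$, of the states $x_j(t)$ with $t+D_{ij}\le k$, and of the initial states $x_j(0)$ with $\tau_{ij}\le k$.

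The last item adds nothing if $x(0)$ is deterministic, as in [1], or if the pattern is nested.

Define

$$
\mathcal F_i(k)=\sigma\big(\theta_j(t):t+1+\alpha_{ij}\le k\big),\qquad
\mathcal G_i(k)=\sigma\big(\theta_i(k),\ \theta_j(t):t+1+\tau_{ij}\le k\big).
$$

We call the listed variables the *generators* of these $\sigma$-fields.

**Definition 2.** A control is *relaxed* if every $u_i(k)$ is $\mathcal G_i(k)$-measurable. A square integrable vector $y$ is an *admissible state at time $k$* if every $y_i$ is $\mathcal F_i(k)$-measurable.

**Lemma 1.** *Under a relaxed control, $x_i(k)$ is $\mathcal F_i(k)$-measurable. Every controller with limited model information produces a relaxed control.*

**Proof:** By (2),

$$
\mathcal F_j(t)\subseteq\mathcal F_i(t+\alpha_{ij}),\qquad \mathcal F_j(t)\subseteq\mathcal G_i(t+\tau_{ij}),\qquad \mathcal G_i(k)\subseteq\mathcal F_i(k+1). \tag{3}
$$

Both claims follow by induction on $k$. The first and third inclusions carry the measurability of the state through (1). The second, with $\tau_{ij}\le D_{ij}$, makes the observations of controller $i$ measurable for $\mathcal G_i(k)$. $\square$

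We consider two models for the parameters.

**Assumption 1 (Markov parameters).** The processes $\theta_c(t)=(\theta_j(t))_{j\in c}$, $t\ge-1$, of the different clusters are independent finite-state Markov chains.

Dependence inside a cluster is unrestricted. On a strongly connected network, any finite Markov chain is allowed.

**Assumption 2 (independent parameters).** The variables $\theta_j(t)$, for $1\le j\le N$ and $t\ge-1$, are independent.

Let $\ell_{ls}$ be the distance from $s$ to $l$ along plant edges only.

**Assumption 3 (propagation).** For all $s$ and $k$, $B_{ss}(k)\ne0$ almost surely. If the pattern is not nested, then also, whenever $1\le p=\ell_{ls}<\infty$,

$$
\big[A(k+p)\cdots A(k+1)\big]_{ls}\,B_{ss}(k)\ne0\quad\text{almost surely}.
$$

This holds when all entries of the blocks that are not identically zero are positive. Hence, for a fixed graph and finitely many mode matrices, it fails only on a proper algebraic subset of their entries.

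**Example 1.** Let the subsystems form a line with coupling between neighbors, and let each controller measure only its own state. Then $\alpha_{ij}=\tau_{ij}=|i-j|$ and there is one cluster. The pattern is not nested. $\rhd$

## 3 Optimal Control Design with Limited Model Information

### 3.1 Reduction to a Convex Problem

Relaxed controls form a linear space on which the cost is strictly convex. We first show that the relaxation is exact.

**Theorem 2.** *Let each $\theta_j(t)$, $t\ge-1$, take finitely many values, with any joint law, and let Assumption 3 hold. For $T<\infty$, controllers with limited model information and relaxed controls have the same infimal cost. The same holds for $T=\infty$ if $Q\succ0$ and $R$ are constant and every admissible state, at every time, has a relaxed continuation of finite cost.*

**Proof:** Let $\mathcal U$ be the affine space of relaxed controls of finite cost. Define the distance between two controls as the square root of the cost of the difference of their trajectories. Then $\mathcal U$ is complete and $J_T$ is continuous. For every parameter history $\omega$ of positive probability, $x_l(t,\omega)$ is a continuous affine function on $\mathcal U$.

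Fix $i$ and $k<T$. Take two such histories $\omega,\omega'$ up to time $k$ that differ in a generator $\theta_j(t)$ of $\mathcal G_i(k)$, with $j\ne i$ and $t\ge0$. Choose $l$ with $\tau_{ij}=D_{il}+\alpha_{lj}$, taking $l=j$ if the pattern is nested. Put $t'=t+1+\alpha_{lj}$. Controller $i$ has received $x_l(t')$ by time $k$. We claim that

$$
u\mapsto x_l(t',\omega)-x_l(t',\omega') \tag{4}
$$

is not constant on $\mathcal U$.

Take a shortest path from $j$ to $l$. If it has only plant edges, put $s=j$ and $t_s=t$. Otherwise, let $j'\to s$ be its last measurement edge, and put $t_s=t+1+\alpha_{j'j}+D_{sj'}$. In both cases $\theta_j(t)$ is a generator of $\mathcal G_s(t_s)$, and $t'=t_s+1+\ell_{ls}$.

Add a vector $g$ to $u_s(t_s)$ on the event that $\theta_j(t)$ has the same value as in $\omega$. This is a relaxed perturbation. If $T=\infty$, continue it from time $t'$ with finite cost. It leaves $x_l(t',\omega')$ unchanged, and it changes $x_l(t',\omega)$ by

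$$
\big[A(t'-1)\cdots A(t_s+1)\big]_{ls}B_{ss}(t_s)\,g.
$$

By Assumption 3 this is nonzero for a suitable $g$, which proves the claim.

The zero set of (4) is therefore closed and nowhere dense. There are countably many such sets. By Baire's theorem, the controls outside all of them are dense in $\mathcal U$.

Under such a control, the observations of controller $i$ at time $k$ determine every generator of $\mathcal G_i(k)$; those with $j=i$ or $t=-1$ are observed directly. So $u_i(k)$ is a function of these observations. Used as feedback laws, these functions reproduce $u$, by induction on $k$. Lemma 1 gives the opposite inequality between the infima. $\square$

### 3.2 Finite-Horizon Cost Function

We begin with Markov parameters. Let $\theta(t)$ be constant for $t<-1$, and define the window

$$
W_k=(\theta(k-d),\dots,\theta(k-1)).
$$

A *node* at time $k$ is a pair $\nu=(S,\beta)$. Here $S$ is a set of clusters, and $\beta$ is a value of $\theta_S(k-d)$ of positive probability. Let $\mathbb E_\beta$ denote expectation given this value. Functions that agree almost surely under this conditional law are identified.

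Let $\mathbb X_\nu(k)$ be the space of $\mathbb R^n$-valued functions $\xi$ of $W_k$ such that:

- $\xi_i=0$ unless $i$ sees every cluster in $S$;
- $\xi_i$ depends only on those entries of $W_k$ that are generators of $\mathcal F_i(k)$.

Define the space $\mathbb U_\nu(k)$ of input-valued functions of $(W_k,\theta(k))$ in the same way, with $\mathcal G_i(k)$ in place of $\mathcal F_i(k)$. These spaces are finite dimensional.

Let $\pi_c$ average a function over $\theta_c(k-d)$, using its conditional law given $\theta_c(k-d+1)$. For $\xi\in\mathbb X_\nu(k)$, $v\in\mathbb U_\nu(k)$ and $S'\supseteq S$, put

$$
z=A(k)\xi+B(k)v,\qquad z^{S'}=\prod_{c\in S'\setminus S}(I-\pi_c)\prod_{c\notin S'}\pi_c\;z.
$$

This is a function of $\theta_{S'}(k-d)$ and $W_{k+1}$. Fixing $\theta_{S'}(k-d)$ and $\beta'=\theta_{S'}(k-d+1)$ at their realized values leaves a function $\langle z^{S'}\rangle$ of $W_{k+1}$.

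This function belongs to $\mathbb X_{S',\beta'}(k+1)$. Indeed, by (3), $z_i$ depends only on generators of $\mathcal F_i(k+1)$, and it vanishes unless $i$ sees all of $S$. If $i$ does not see $c$, then $\pi_cz_i=z_i$. If $i$ sees $c$, then $\pi_c$ introduces only $\theta_c(k-d+1)$, which consists of generators of $\mathcal F_i(k+1)$.

Starting from $X_\nu(T)[\xi]=\mathbb E_\beta\{\xi^\top Q(T)\xi\}$, define quadratic forms on the spaces $\mathbb X_\nu(k)$ by

$$
X_\nu(k)[\xi]=\min_{v\in\mathbb U_\nu(k)}\mathbb E_\beta\Big\{\xi^\top Q\xi+v^\top Rv+\sum_{S'\supseteq S}X_{S',\beta'}(k+1)\big[\langle z^{S'}\rangle\big]\Big\}. \tag{5}
$$

Since $R\succ0$, the minimizer is unique and linear, $v=K_\nu(k)\xi$. The minimum is a Schur complement, so (5) is a system of Riccati difference equations.

**Theorem 3.** *Under Assumption 1, the minimum of $J_T$ over relaxed controls is $X_\emptyset(0)[x(0)]$, where $x(0)$ is regarded as a function of $W_0$. It is attained as follows. Start from $\xi_\emptyset(0)=x(0)$ and $\xi_S(0)=0$ for $S\ne\emptyset$, and put*

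$$
v_S=K_{S,\theta_S(k-d)}(k)\,\xi_S(k),\qquad u(k)=\sum_S v_S(W_k,\theta(k)),
$$

$$
\xi_{S'}(k+1)=\sum_{S\subseteq S'}\big\langle(A\xi_S(k)+Bv_S)^{S'}\big\rangle .
$$

*If Assumption 3 also holds, then $X_\emptyset(0)[x(0)]$ is the infimum of $J_T$ over all controllers with limited model information.*

**Proof:** We (*a*) split states and inputs according to their dependence on the remote past, (*b*) follow this splitting through one step, and (*c*) apply dynamic programming.

(*a*) Fix $k$, and write $H_c=(\theta_c(t))_{t<k-d}$ and $b_c=\theta_c(k-d)$. Let $\Pi_c$ average over $H_c$ with its conditional law given $b_c$. By Assumption 1, $\Pi_c$ is the conditional expectation given all parameters other than $H_c$. The $\Pi_c$ are commuting orthogonal projections, and they commute with multiplication by functions of $(W_k,\theta(k))$.

Every function $y$ of the parameters up to time $k$ is thus an orthogonal sum of the components

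$$
y_{[S]}=\prod_{c\in S}(I-\Pi_c)\prod_{c\notin S}\Pi_c\;y.
$$

The component $y_{[S]}$ depends only on $H_S$, $W_k$ and $\theta(k)$. It is centered in $H_c$ for each $c\in S$.

If $i$ sees $c$, all entries of $H_c$ and $b_c$ are generators of both $\mathcal F_i(k)$ and $\mathcal G_i(k)$. Otherwise, no generator belongs to $c$. Let $y$ be an admissible state and $u$ a relaxed input at time $k$. Fixing $(H_S,b_S)$ in $y_{[S]}$ and $u_{[S]}$ therefore leaves elements $\xi_S\in\mathbb X_{S,b_S}(k)$ and $v_S\in\mathbb U_{S,b_S}(k)$.

Conversely, the choice $v_S=K_{S,b_S}(k)\xi_S$ for every $S$ arises from a relaxed input, namely the sum of these functions. Each $v_S$ is centered in $H_c$ for $c\in S$, because the gain does not depend on $H_S$.

Define

$$
V_k(y)=\sum_S\mathbb E\,X_{S,b_S}(k)[\xi_S].
$$

Given $(H_S,b_S)$, the law of $(W_k,\theta(k))$ depends only on $b_S$. Orthogonality gives

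$$
\mathbb E\{y^\top Qy+u^\top Ru\}=\sum_S\mathbb E\,\mathbb E_{b_S}\{\xi_S^\top Q\xi_S+v_S^\top Rv_S\}. \tag{6}
$$

In the same way, $V_T(y)=\mathbb E\{y^\top Q(T)y\}$.

(*b*) The components of $y_+=Ay+Bu$ in the splitting at time $k$ are $z_S=A\xi_S+Bv_S$. At time $k+1$, the projection of cluster $c$ is $\pi_c\Pi_c$. It annihilates $z_S$ if $c\in S$, and acts on $z_S$ as $\pi_c$ otherwise. So the $S'$-component of $y_+$ at time $k+1$ is $\sum_{S\subseteq S'}z_S^{S'}$.

Insert this sum in $V_{k+1}(y_+)$. Consider the cross term between distinct sets $S_1,S_2\subseteq S'$, with $c\in S_1\setminus S_2$, say. The factor $\langle z_{S_1}^{S'}\rangle$ is centered in $H_c$. Neither the other factor nor the form $X_{S',\beta'}(k+1)$ depends on $H_c$. The cross term thus has mean zero, and

$$
V_{k+1}(y_+)=\sum_S\mathbb E\,\mathbb E_{b_S}\sum_{S'\supseteq S}X_{S',\beta'}(k+1)\big[\langle z_S^{S'}\rangle\big]. \tag{7}
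$$

(*c*) Adding (6) and (7), and using (5) for each value of $(H_S,b_S)$, we get

$$
\mathbb E\{y^\top Qy+u^\top Ru\}+V_{k+1}(Ay+Bu)\ge V_k(y). \tag{8}
$$

Equality holds when $v_S=K_{S,b_S}(k)\xi_S$ for all $S$. Now sum over $k$. At time $0$ the remote past is trivial, so $V_0(x(0))=X_\emptyset(0)[x(0)]$. The last claim follows from Theorem 2. $\square$

**Remark 1.** If $\theta(k)$ has at most $\mathsf m$ values, then $\dim\mathbb X_\nu(k)\le n\,\mathsf m^d$ for $k\ge d$. The size is exponential in the delay but independent of $T$. For $D\equiv0$, the relaxed problem has the one-step delayed parameter sharing of [6]. Theorem 2 shows that, without noise, this sharing does not lower the cost.

**Example 1 (Cont'd).** Under Assumptions 1 and 3, purely local controllers come arbitrarily close to the cost they would achieve if each $\theta_j$ were sent to controller $i$ with delay $|i-j|+1$. This cost is given by (5). $\rhd$

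**Example 2.** The infimum need not be attained, even with full state measurements. Take two scalar subsystems with $D\equiv0$, $B=R=I$, $T=2$ and $x(0)=(1,0)^\top$. The only state cost is $(x_1(2)+x_2(2))^2$. Let $\theta_1(0)=\theta_1(1)=\eta$ be a fair sign, and let $A(0)=I$ and $A(1)=\operatorname{diag}(\eta,0)$.

The unique relaxed optimum is $u(0)=(-1/4,0)^\top$ and $u_1(1)=u_2(1)=-\eta/4$, with cost $1/4$. Under this control $x(1)$ does not depend on $\eta$, so controller 2 cannot compute its input. An arbitrarily small dependence of $u_1(0)$ on $\eta$ removes the obstacle. $\rhd$

We now turn to Assumption 2, where the solution is explicit. In Theorem 4 only, we allow an unobserved disturbance $w(k)$ to be added to (1). Its blocks $w_j(k)$ are centered, square integrable, and independent of each other and of the parameters. Each generator $\theta_j(t)$ with $0\le t<k$ is then replaced by $(\theta_j(t),w_j(t))$. Lemma 1 is unchanged.

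The nodes are now the pairs $(j,a)$ with $0\le a\le d$, and one extra node $*$. Put

$$
(j,a)^+=(j,\min\{a+1,d\}),\qquad \mathcal P_{(j,a)}=\{i:\alpha_{ij}\le a\},\qquad \mathcal C_{(j,a)}=\{i:\tau_{ij}\le a\}.
$$

Let $*^+=*$, and let $\mathcal P_*$ and $\mathcal C_*$ contain all subsystems. Let $I_\nu$ be the $n\times n$ coordinate projection onto the subsystems in $\mathcal P_\nu$.

Start from $X_\nu(T)=I_\nu Q(T)I_\nu$. The matrix $Y(k)=\sum_jX_{(j,0)}(k)$ will be block diagonal, because $\mathcal P_{(j,0)}=\{j\}$. Given the matrices at time $k+1$ and a node $\nu$, write $Y=Y(k+1)$ and $\Delta=X_{\nu^+}(k+1)-Y$. Let $L$ be block diagonal with

$$
L_{jj}=(R_{jj}+B_{jj}^\top Y_{jj}B_{jj})^{-1}B_{jj}^\top\quad\text{for }j\in\mathcal C_\nu,\qquad L_{jj}=0\quad\text{otherwise}.
$$

Define

$$
\begin{aligned}
F&=\mathbb E\{(I-BLY)A\}I_\nu,\qquad M_\nu=(I+\mathbb E\{BL\}\Delta)^{-1}F,\\
K_\nu&=-L(YAI_\nu+\Delta M_\nu),\\
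X_\nu(k)&=I_\nu\big(Q+\mathbb E\{A^\top(Y-YBLY)A\}\big)I_\nu+F^\top\Delta M_\nu .
\end{aligned}\tag{9}
$$

Block row $i$ of $K_\nu$ depends only on $\theta_i(k)$, and it vanishes for $i\notin\mathcal C_\nu$.

Let $\zeta_*(0)=\mathbb Ex(0)$ and $e(0)=x(0)-\mathbb Ex(0)$, and let $\zeta_{(j,a)}(0)=0$ for $a\ge1$. The controller is

$$
\begin{aligned}
u(k)&=\sum_\nu K_\nu\zeta_\nu(k),& e(k+1)&=x(k+1)-\sum_\nu M_\nu\zeta_\nu(k),\\
\zeta_{(j,0)}(k)&=I_{(j,0)}e(k),&\zeta_{\nu'}(k+1)&=\sum_{\nu:\,\nu^+=\nu'}M_\nu\zeta_\nu(k),
\end{aligned}\tag{10}
$$

where the last equation applies to the nodes $\nu'$ not of the form $(j,0)$.

**Theorem 4.** *Under Assumption 2, the recursion (9) is well defined, and (10) minimizes $J_T$ over relaxed controls. The minimum is*

$$
X_*(0)[\mathbb Ex(0)]+\operatorname{tr}\big(Y(0)\operatorname{Cov}x(0)\big)+\sum_{k=0}^{T-1}\operatorname{tr}\big(Y(k+1)\operatorname{Cov}w(k)\big). \tag{11}
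$$

*If the pattern is nested, then (10) has limited model information, and so is optimal among all such controllers.*

**Proof:** We (*a*) identify (9) with a static problem, (*b*) check the information used by (10), and (*c*) verify first-order optimality.

(*a*) Assume inductively that the matrices at time $k+1$ are positive semidefinite. For $\zeta=I_\nu\zeta$, consider

$$
\min_v\ \zeta^\top Q\zeta+\mathbb E\{v^\top Rv\}+X_{\nu^+}(k+1)[\mu]+\mathbb E\{(z-\mu)^\top Y(z-\mu)\}. \tag{12}
$$

Here $z=A\zeta+Bv$ and $\mu=\mathbb Ez$. Each $v_j$ is a square integrable function of $\theta_j(k)$, and $v_j=0$ for $j\notin\mathcal C_\nu$. By (2), $z$ is supported on $\mathcal P_{\nu^+}$.

The problem is strictly convex. With $p=Yz+\Delta\mu$, its stationarity condition is $(Rv+B^\top p)_j=0$ for $j\in\mathcal C_\nu$. This is equivalent to

$$
v=-L(YA\zeta+\Delta\mu),\qquad (I+\mathbb E\{BL\}\Delta)\mu=F\zeta.
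$$

A vector $\mu$ in the kernel of the last matrix gives a stationary point for $\zeta=0$. That point must be $v=0$, so $\mu=0$. The inverse in (9) therefore exists, and the minimizer has $v=K_\nu\zeta$, $\mu=M_\nu\zeta$ and $p=\Gamma_\nu\zeta$, where

$$
\Gamma_\nu=Y(AI_\nu+BK_\nu)+\Delta M_\nu.
$$

Block row $j$ of $\Gamma_\nu$ depends only on $\theta_j(k)$. Substitution gives

$$
(RK_\nu+B^\top\Gamma_\nu)_j=0\quad(j\in\mathcal C_\nu),\qquad X_\nu(k)=I_\nu\big(QI_\nu+\mathbb E\{A^\top\Gamma_\nu\}\big). \tag{13}
$$

The minimum in (12) is $\zeta^\top Q\zeta+\mathbb E\{v^\top Rv+z^\top p\}$, which equals $X_\nu(k)[\zeta]$ by (13). The matrix $X_\nu(k)$ in (9) is symmetric, and hence positive semidefinite.

(*b*) By construction, $x(k)=\sum_\nu\zeta_\nu(k)$ and $\zeta_\nu(k)$ is supported on $\mathcal P_\nu$. The vector $\zeta_*(k)$ is deterministic. For $a<d$, $\zeta_{(j,a)}(k)$ is a deterministic linear function of $e_j(k-a)$. For $a=d$, it is such a function of the $e_j(t)$ with $t\le k-d$.

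The formula for $e_j(t)$ involves only nodes with $j\in\mathcal P_{\nu^+}$, and thus only earlier $e_l(t')$ with $t'+\alpha_{jl}\le t$. By induction, $e_j(t)$ is an affine function of the states $x_l(t')$ with $t'+\alpha_{jl}\le t$.

The input $u_i(k)$ involves $\theta_i(k)$ and the $e_j(t)$ with $t+\tau_{ij}\le k$. By (2), it uses only states $x_l(t')$ with $t'+\tau_{il}\le k$. Induction with (3) shows that the control is relaxed and that $e_j(t)$ is $\mathcal F_j(t)$-measurable. If $\tau=D$, the controller has limited model information.

(*c*) We have

$$
e(k+1)=\sum_\nu(A+BK_\nu-M_\nu)\zeta_\nu(k)+w(k).
$$

So $e_j(k+1)$ has mean zero over $(\theta_j(k),w_j(k))$ when all other generators are fixed. The same holds for $e_j(0)$ and $x_j(0)$. Consequently, distinct $\zeta_\nu(k)$ are uncorrelated and, by (3),

$$
\mathbb E\{\zeta_\nu(k)\mid\mathcal F_i(k)\}=\mathbf 1_{\{i\in\mathcal P_\nu\}}\zeta_\nu(k),\qquad
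\mathbb E\{\zeta_\nu(k)\mid\mathcal G_i(k)\}=\mathbf 1_{\{i\in\mathcal C_\nu\}}\zeta_\nu(k). \tag{14}
$$

Put $\lambda(k)=\sum_\nu X_\nu(k)\zeta_\nu(k)$. By (10),

$$
\lambda(k+1)=\sum_\nu\Gamma_\nu\zeta_\nu(k)+Yw(k).
$$

Using (13), (14), and the independence of $\theta(k)$ and $w(k)$ from the past, we obtain

$$
\begin{aligned}
\mathbb E\{(Ru(k)+B^\top\lambda(k+1))_i\mid\mathcal G_i(k)\}&=0,\\
\mathbb E\{(Qx(k)+A^\top\lambda(k+1))_i\mid\mathcal F_i(k)\}&=\lambda_i(k).
\end{aligned}
$$

Therefore, for every admissible state $y$ and relaxed input $v$ at time $k$,

$$
\mathbb E\{y^\top\lambda(k)\}=\mathbb E\{y^\top Qx(k)+v^\top Ru(k)+(Ay+Bv)^\top\lambda(k+1)\}. \tag{15}
$$

At the final time, (14) gives $\mathbb E\{y^\top\lambda(T)\}=\mathbb E\{y^\top Q(T)x(T)\}$.

Apply (15) to the difference between any relaxed trajectory and $(x,u)$, and sum over $k$. The first variation of $J_T$ vanishes, so $u$ is optimal by convexity. Applying (15) to $(x,u)$ itself gives

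$$
J_T=\mathbb E\{x(0)^\top\lambda(0)\}+\sum_{k<T}\mathbb E\{w(k)^\top\lambda(k+1)\},
$$

which is (11). $\square$

**Remark 2.** Let $D\equiv0$. Then every $\mathcal C_\nu$ contains all subsystems. Induction in (12) gives $X_\nu(k)=I_\nu P(k)I_\nu$ for a single matrix $P(k)$, and (10) is a static feedback. If $B$ is also deterministic, (12) separates into a mean part and a centered part. For $P=P(k+1)\succ0$ this yields

$$
P(k)=Q+\bar A^\top(P^{-1}+G)^{-1}\bar A+\sum_j\mathbb E\{\tilde A_j^\top(P_{jj}^{-1}+G_{jj})^{-1}\tilde A_j\}. \tag{16}
$$

Here $G=BR^{-1}B^\top$, $\bar A=\mathbb EA$, and $\tilde A_j$ is block row $j$ of $A-\bar A$. This is the recursion of [1, Theorem 1].

### 3.3 Infinite-Horizon Cost Function

**Assumption 4 (stationarity).** The weights $Q\succ0$ and $R$, and the maps from parameters to matrices, are constant in time. The process $(\theta(k))_{k\ge0}$ is stationary and independent of $x(0)$.

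Under this assumption, (5) for $k\ge d$ and (9) for $k\ge0$ are time invariant. We write either recursion as $X(k)=\Phi(X(k+1))$, where $X=(X_\nu)_\nu$. The map $\Phi$ does not depend on the law of $x(0)$.

**Definition 3.** The system is *stabilizable under limited model information* if some controller as in Definition 1 achieves $\mathbb E|x(k)|^2\to0$ when $x(0)$ is uniform on $\{-1,1\}^n$ and independent of the parameters.

The controller may be nonlinear, dynamic and time varying, and no rate of decay is required.

**Lemma 5.** *Let Assumption 4 and either Assumption 1 or Assumption 2 hold. If the system is stabilizable under limited model information, then there is a constant $C$ such that every admissible state $y$, at any time $k_0$, has a relaxed continuation of cost at most $C\|y\|_2^2$.*

**Proof:** Let $(x,u)$ be the trajectory in Definition 3. For a scalar coordinate $a$ of subsystem $j$, put

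$$
(x^a,u^a)=\mathbb E\{x_a(0)\,(x,u)\mid\theta(0),\theta(1),\dots\}.
$$

This trajectory starts from the $a$th unit vector, and $\|x^a(k)\|_2\to0$. The input $u_i^a(k)$ depends only on generators of $\mathcal G_i(k)$ with nonnegative time index. It vanishes for $k<\tau_{ij}$, since $u_i(k)$ does not then depend on $x_j(0)$.

Shift each $u^a$ to start at time $k_0$, multiply it by $y_a$, and sum over $a$. By (3), the resulting control is relaxed.

For every nonnegative function $f$ of $(\theta(k))_{k\ge k_0}$,

$$
\mathbb E\{y_a^2f\}\le\kappa\,\mathbb E\{y_a^2\}\,\mathbb Ef.
$$

Under Assumption 2 we can take $\kappa=1$. Under Assumption 1, the Markov property gives this bound with $1/\kappa$ equal to the least positive stationary probability.

By stationarity, the state after $t$ steps has norm at most $\sqrt\kappa\sum_a\|y_a\|_2\|x^a(t)\|_2$. For a large fixed $t$, this is at most $\|y\|_2/2$. The cost of these $t$ steps is at most a fixed multiple of $\|y\|_2^2$. The new state is admissible by (3), so we can repeat the construction and sum a geometric series. $\square$

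**Theorem 6.** *Let Assumption 4 hold. Suppose that either*

- *(M) Assumptions 1 and 3 hold, and $\Phi$ is given by (5); or*
- *(I) Assumption 2 holds, the pattern is nested, and $\Phi$ is given by (9).*

*The system is stabilizable under limited model information if and only if $X=\Phi(X)$ has a positive semidefinite solution. This solution is then unique and positive definite on the space of each node, and $\Phi^t(Z)\to X$ for every $Z\succeq0$.*

*In case (M), put $X(k)=X$ for $k\ge d$ and compute the first $d$ steps from (5). In case (I), put $X(k)=X$ for all $k$. The control of Theorem 3, respectively Theorem 4, is then the optimal relaxed control for $J_\infty$, and $\mathbb E|x(k)|^2$ decays exponentially. Its cost is the infimum over all controllers with limited model information and equals*

$$
X_\emptyset(0)[x(0)]\ \ \text{in case (M)},\qquad X_*[\mathbb Ex(0)]+\operatorname{tr}(Y\operatorname{Cov}x(0))\ \ \text{in case (I)}.
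$$

*In case (I), the infimum is attained by (10).*

**Proof:** We (*a*) bound the iterates $\Phi^t(0)$, (*b*) study the fixed points, and (*c*) prove stability and optimality.

(*a*) Suppose the system is stabilizable, and take $x(0)$ as in Definition 3.

In case (M), fix a node $\nu=(S,\beta)$ and $\xi\in\mathbb X_\nu(d)$. Choose one coordinate of $x(0)$ in each cluster of $S$, and let $\phi$ be their product. Then

$$
y=\phi\,\mathbf 1_{\{\theta_S(0)=\beta\}}\,\xi(W_d)
$$

is admissible at time $d$, and $y=y_{[S]}$. With zero terminal weight at time $d+t$,

$$
V_d(y)=\mathbb P\{\theta_S(0)=\beta\}\,\Phi^t(0)_\nu[\xi].
$$

By (8) and Lemma 5, this is bounded in $t$.

In case (I), (11) and Lemma 5 bound the iterates at the nodes $(l,0)$. Let $l\in\mathcal P_\nu$. By (2), the sets $\mathcal P$ and $\mathcal C$ at the $t$th successor of $\nu$ contain those at the $t$th successor of $(l,0)$, for every $t\geq0$. Induction in (12) gives $(X_\nu)_{ll}\preceq(X_{(l,0)})_{ll}$ for every iterate. The diagonal blocks are thus bounded, and so are the iterates.

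(*b*) By (5) and (12), in both cases

$$
\Phi(X)_\nu[\xi]=\min_v\{c_\nu(\xi,v)+\Lambda_\nu(X;\xi,v)\}.
$$

Here $\Lambda_\nu$ is linear in $X$ and nonnegative for $X\succeq0$, and $c_\nu\ge q\|\xi\|_2^2$ with $q=\lambda_{\min}(Q)$. Hence $\Phi$ is monotone. It is continuous on the positive semidefinite cone, because the Hessian in $v$ is bounded below by $R$.

The iterates $\Phi^t(0)$ increase. If they are bounded, they converge to a fixed point. Conversely, any positive semidefinite fixed point bounds them.

Let $X$ be their limit, and put $\mathcal T(Z)_\nu[\xi]=\Lambda_\nu(Z;\xi,K_\nu\xi)$, where $K_\nu$ is the minimizing gain for $X$. Then $X\succeq qI+\mathcal T(X)$. So $X\succ0$, and $\mathcal T(X)\preceq\gamma X$ for some $\gamma<1$. Using the same gain also gives $\Phi(X+Z)\preceq X+\mathcal T(Z)$ for $Z\succeq0$.

Any $Z\succeq0$ satisfies $Z\preceq(1+c)X$ for some $c\ge0$. Hence

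$$
\Phi^t(0)\preceq\Phi^t(Z)\preceq(1+c\gamma^t)X.
$$

This proves convergence and uniqueness.

(*c*) Suppose the fixed point exists, and apply the stated control. Let $V_k=V_k(x(k))$ in case (M). In case (I), let

$$
V_k=\mathbb E\{x(k)^\top\lambda(k)\}=\sum_\nu\mathbb E\,X_\nu[\zeta_\nu(k)].
$$

By (8), respectively (15),

$$
V_k-V_{k+1}=\mathbb E\{x(k)^\top Qx(k)+u(k)^\top Ru(k)\}.
$$

By orthogonality, $q\|x(k)\|_2^2\le V_k\le C'\|x(k)\|_2^2$ for a constant $C'$. So $V_k$ decays geometrically, and the cost is $V_0$.

Every relaxed control satisfies $J_\infty\ge\min J_T$, where the terminal weight is zero. By (*b*), $\min J_T\to V_0$. The stated control is therefore optimal.

In case (I), this control has limited model information, which also proves stabilizability. In case (M), the same argument gives a finite-cost continuation of every admissible state. Theorem 2 then provides controllers with limited model information whose costs tend to $V_0$. Since $Q\succ0$, any controller of finite cost is stabilizing. $\square$

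**Example 3.** Neither Assumption 3 nor the independence of clusters can be dropped. For rational data, the cost in case (M) is an algebraic number, because $X$ is the only point of a semialgebraic set defined over $\mathbb Q$. We give two stable plants with rational data and transcendental optimal cost.

Let $q=1/4$, and let $\eta\in\{0,1\}$ be a fair bit. If $\eta=1$, put $\chi(k)=1$ for all $k$. If $\eta=0$, let the $\chi(k)$ be independent bits with $\mathbb P\{\chi(k)=1\}=q^2$. Then $(\eta,\chi(k))$ is a stationary Markov chain.

Take $x(0)=(1,0)^\top$, $x_2(k+1)=u_2(k)$, and the stage cost $x_1^2+(x_1-x_2)^2+|u|^2$. In both plants the inputs do not affect $x_1$. Let $\hat x(k)$ be the conditional mean of $x_1(k+1)$ given the observations of controller 2 at time $k$. The optimal input is $u_2(k)=\hat x(k)/2$, and the optimal cost is

$$
2+\sum_{k\ge0}\Big(2\,\mathbb Ex_1(k+1)^2-\tfrac12\mathbb E\hat x(k)^2\Big).
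$$

*First plant.* Let $D\equiv0$, $\theta_1(k)=(\eta,\chi(k))$ and $x_1(k+1)=\chi(k)x_1(k)/2$. Only Assumption 3 fails, since $B_{11}=0$. Bayes' rule gives

$$
\mathbb E\hat x(k)^2=\frac{q^{k+1}(1+q^{2k+2})^2}{2(1+q^{2k})}.
$$

*Second plant.* Let $D_{12}=D_{21}=\infty$, $\theta_1(k)=\eta$, $\theta_2(k)=\chi(k)$ and $x_1(k+1)=\eta x_1(k)/2$. Append to subsystem 1 a decoupled state $x'(k+1)=u_1(k)$, with unit weight and $x'(0)=0$, so that Assumption 3 holds. Only the independence of the two clusters fails. Now

$$
\mathbb E\hat x(k)^2=\frac{q^{k+1}}{2(1+q^{2k+2})}.
$$

In both cases the cost is $c_1+c_2\sum_{t\ge1}q^t/(1+q^{2t})$, with rational $c_1$ and rational $c_2\ne0$. Jacobi's identity states that

$$
1+4\sum_{t\ge1}\frac{q^t}{1+q^{2t}}=\Big(\sum_{t\in\mathbb Z}q^{t^2}\Big)^2.
$$

The sum $\sum_{t\in\mathbb Z}q^{t^2}$ is transcendental for every algebraic $q$ with $0<|q|<1$ [14, 15]. Hence both costs are transcendental. $\rhd$

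## 4 Performance Degradation under Limited Model Information

Let $N\ge2$ and $D\equiv0$, and let $x(0)=x_0$ be deterministic. Fix constant weights $Q,R\succ0$ and a constant deterministic $B$ with all $B_{ii}\ne0$. A controller with *full model information* also observes $\theta(0),\dots,\theta(k)$ at time $k$.

As in [1], the *performance degradation ratio* $r$ is the supremum over $x_0\ne0$ of the optimal cost $J_\infty$ with limited model information divided by that with full model information. Among plants whose limited-information cost is finite for every $x_0$, define:

- $r_{\rm ind}$, the supremum of $r$ over plants satisfying Assumptions 2 and 4;
- $r_{\rm all}$, the supremum of $r$ over all parameter processes.

Put $G=BR^{-1}B^\top$ and $h(P)=(P^{-1}+G)^{-1}$, so that

$$
h(P)[z]=\min_v\{v^\top Rv+P[z+Bv]\}.
$$

**Theorem 7.** *If every $B_{ii}$ has full row rank, then*

$$
r_{\rm ind}=\max_i\ \max_{e\ne0}\frac{e^\top G_{ii}^{-1}e}{e^\top h(Q)_{ii}\,e},\qquad r_{\rm all}=1+\lambda_{\max}(G^{-1}Q^{-1}).
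$$

*Otherwise, $r_{\rm ind}=r_{\rm all}=\infty$.*

**Proof:** *Upper bound for $r_{\rm ind}$.* Let $\rho$ be the stated maximum. We have $\rho\ge1$, because $h(Q)\preceq G^{-1}$. The finite-horizon cost matrices $P^{\rm L}$ with limited model information obey (16). By [1, Theorem 4], the matrices $P^{\rm F}$ with full model information obey the same recursion with $h(P)_{jj}$ in place of $(P_{jj}^{-1}+G_{jj})^{-1}$. Start both from $Q$.

If $P^{\rm L}\preceq\rho P^{\rm F}$, then $h(P^{\rm L})\preceq h(\rho P^{\rm F})\preceq\rho\,h(P^{\rm F})$. Since $P^{\rm F}\succeq Q$, also

$$
\big((P^{\rm L}_{jj})^{-1}+G_{jj}\big)^{-1}\preceq G_{jj}^{-1}\preceq\rho\,h(Q)_{jj}\preceq\rho\,h(P^{\rm F})_{jj}.
$$

So $P^{\rm L}\preceq\rho P^{\rm F}$ persists through the recursion. Theorem 6 gives $r\le\rho$ in the limit.

*Lower bound for $r_{\rm ind}$.* Here we make no rank assumption. Fix $i$ and $e\ne0$. Let $\hat e\in\mathbb R^n$ have $i$th block $e$ and all other blocks zero. Choose $v$ such that $y=\hat e+Bv$ has a nonzero block $y_j$ with $j\ne i$. Since $B_{jj}\ne0$, the number $f=v^\top Rv+Q[y]$ can be made arbitrarily close to $e^\top h(Q)_{ii}e$.

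Let $\Sigma$ be the orthogonal projection onto $y^\perp$. Since $y_j\ne0$, we have $\Sigma_{ii}\succ0$. For $t>0$, put

$$
\varphi(t)=e^\top\big((Q_{ii}+t\Sigma_{ii})^{-1}+G_{ii}\big)^{-1}e,\qquad A(k)=\sqrt{t/\varphi(t)}\ \hat e\,\xi(k)^\top,
$$

where the $\xi(k)$ are independent, identically distributed and centered, with covariance $\Sigma$. The matrix $Q+t\Sigma$ is a fixed point of (16). By Theorem 6, the limited-information cost from a unit vector $x_0\perp y$ is $Q[x_0]+t$.

With full model information, apply $u(0)=\sqrt{t/\varphi(t)}\,(\xi(0)^\top x_0)v$ and zero inputs afterwards. Then $x(1)$ is a multiple of $y$, so $x(2)=0$. The cost is $Q[x_0]+tf/\varphi(t)$. Letting $t\to\infty$ gives $r_{\rm ind}\ge\varphi(\infty)/f$.

If $G_{ii}$ is invertible, then $\varphi(\infty)=e^\top G_{ii}^{-1}e$. Otherwise, take $e\in\ker G_{ii}$, for which $\varphi(\infty)=\infty$. This proves the formula for $r_{\rm ind}$ and the last claim.

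*Upper bound for $r_{\rm all}$.* We use the deadbeat comparison of [1]. The local law $u=-R^{-1}B^\top G^{-1}Ax$ costs $Q[x_0]+\mathbb E\,G^{-1}[A(0)x_0]$. Every controller costs at least $Q[x_0]+\mathbb E\,h(Q)[A(0)x_0]$. Hence

$$
r\le\max_{z\ne0}\frac{G^{-1}[z]}{h(Q)[z]}=1+\lambda_{\max}(G^{-1}Q^{-1}).
$$

*Lower bound for $r_{\rm all}$.* Fix $x_0\ne0$ and a deterministic $A(0)$, and put $z=A(0)x_0$. At time $0$, at most one subsystem privately receives an alarm, each with probability $\delta<1/N$. At time $1$ the alarm becomes public. Put $A(1)=tI$ if there was an alarm and $A(1)=0$ otherwise, and put $A(k)=0$ for $k\ge2$.

A controller with full model information can use the deadbeat law after an alarm and the one-step optimum otherwise. It costs at most

$$
Q[x_0]+h(Q)[z]+N\delta\,G^{-1}[z].
$$

For a controller with limited model information, let $y$ be the value of $x(1)$ when there is no alarm. Then $x_i(1)=y_i$ also when the alarm occurs at some $j\ne i$. The cost is therefore at least $\delta t^2\lambda_{\min}(h(Q))|y_i|^2$ for every $i$. The deadbeat cost does not depend on $t$, so near-optimal controllers have $y\to0$ as $t\to\infty$.

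Their cost is also at least $(1-N\delta)\,G^{-1}[z-y]$, from the input at time $0$. Let $t\to\infty$, then $\delta\to0$, and finally $|z|\to\infty$ in a maximizing direction. $\square$

**Remark 3.** For $Q=R=I$, both values equal $1+1/\epsilon^2$. The bound of [1] is thus sharp, and it needs no independence. For coupled weights the two values can differ greatly. With two scalar subsystems, $B=R=I$, $Q_{11}=Q_{22}=1$ and $Q_{12}=c\in(-1,1)$,

$$
r_{\rm ind}=\frac{4-c^2}{2-c^2}<3,\qquad r_{\rm all}=1+\frac1{1-|c|}.
$$

## 5 Conclusion

We reduced optimal control under limited model information, with Markov jump parameters and decentralized measurements, to finitely many Riccati equations. We characterized when their algebraic version is solvable, and we found the exact worst-case cost of keeping models local under full state measurements. Two cases remain untreated: dependent parameters with infinitely many values, and additive noise combined with Markov parameters or non-nested patterns. With such noise, signaling is no longer free and the difficulties of [2] return.
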